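\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{D2}{D(2)--problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}

\begin{document}

\title[The Beyl--Waller module by one row operation]
{The Beyl--Waller module over $Q_{28}$\\ by one row operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beyl and Waller proved that the ideal $P=\langle -3+4y,\,x+1\rangle$ of the
integral group ring of $Q_{28}$ is stably free but not free, and used it to
write down an exotic algebraic 2--complex. We give a short elementary proof.
Stable freeness, with an explicit basis, comes from one row operation on a
$2\times2$ matrix. Nonfreeness comes from the inequality $a^2+b^2\ge 2ab$ and
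the fact that $7$ does not divide $12$.
\end{abstract}

\maketitle

The purpose of this paper is to simplify the proof of a theorem of F.R.~Beyl
and N.~Waller \cite{BW05} on the generalized quaternion group $Q_{28}$. The
theorem says that the left ideal $P=\langle -3+4y,\,x+1\rangle$ of $\Z Q_{28}$
is stably free and not free, and that it gives an exotic algebraic 2--complex
with explicit boundary matrices and second homology module $P/NP$, where $N$ is
the sum of the group elements (Theorems~\ref{main} and~\ref{exotic} below).
The example was designed to test a question of C.T.C.~Wall \cite{Wa65}, which
F.E.A.~Johnson \cite{Jo03} had related to the realization of algebraic
2--complexes.

\begin{D2}
Let $X$ be a finite connected 3--complex with $H_3(\widetilde X;\Z)=0$, whose
third cohomology vanishes for every local coefficient system. Must $X$ have the
homotopy type of a finite 2--complex?
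\end{D2}

By work of W.H.~Mannan and T.~Popiel \cite{MP21} and J.~Nicholson \cite{Ni21},
the answer is yes when $\pi_1(X)\cong Q_{28}$, so the Beyl--Waller complex
comes from an exotic presentation. Counterexamples with other fundamental
groups have recently been announced \cite{OA26}, \cite{BBMN26}.

The proof in \cite{BW05} that $P$ is not free describes $P$ by two Milnor
squares and then appeals to R.G.~Swan's computation \cite[Lemma~10.13]{Sw83}.
Stable freeness is proved there with a product of three matrices over the
rational group ring, whose image is found by multiplying by two more. The
sequel \cite{BW08} gives a method for producing stabilizing matrices, and
examples over $Q_{4n}$ for all odd $n\ge7$. Mannan and Popiel replace Swan's
lemma by an elementary argument. They still use Milnor squares, and they rely on
\cite{BW05} and \cite{Sw83} to identify their module with $P/NP$. T.~Hofmann and
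Nicholson \cite{HN25} obtain stably free ideals from presentations, and for
$Q_{28}$ they also compare these by Milnor squares.

The proof given here needs no Milnor squares, no criterion for projectivity and
no classification of modules. Its main step is Theorem~\ref{basis}, where one
row operation and an index count produce a basis of $\Z Q_{28}\oplus P$. Apart
from textbook algebra, the only result quoted is the Cartan--Eilenberg
resolution, and it is needed only for the complex in Section~\ref{constr}.

Several ingredients are borrowed. The estimate in Theorem~\ref{notfree} amounts
to the known fact that a unit of the quaternion order $\Z[\zeta,j]$, with
$\zeta=e^{2\pi i/7}$, lies in $\Z[\zeta]$ or in $\Z[\zeta]j$; see \cite{MOV83}
and the appendix of \cite{MP21}. We apply it directly to a supposed generator.
The alternating sum $v$ in Theorem~\ref{basis} is, up to the substitution
$x\mapsto-x$, the element classically used to show that Swan modules over cyclic
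groups are free \cite{Sw60}. Our matrix has the same shape as the middle factor
in \cite[Theorem~3.3]{BW05}; the point is that one such matrix suffices, and that
its index can be read off. The subcomplex in Section~\ref{constr} is the one
chosen in \cite{BW05}.

\section{Preliminaries}\label{prelim}

Throughout,
\[
 G=Q_{28}=\langle x,y\mid x^7=y^2,\ xyx=y\rangle,\qquad \La=\Z G,\qquad
 N=\sum_{g\in G}g .
\]
The element $x$ has order $14$, and $\La=R\oplus Ry=R\oplus yR$, where
$R=\Z[x]/(x^{14}-1)$. Note that $N\La=\La N=\Z N$. Modules are left modules, and
matrices act on row vectors from the right.

An \emph{algebraic 2--complex} is an exact sequence
$C_2\to C_1\to C_0\to\Z\to0$ with each $C_i$ finitely generated and stably free
over $\La$. Its second homology module $H_2=\ker(C_2\to C_1)$ is a chain homotopy
invariant. For the universal cover of a spine of a closed 3--manifold with
fundamental group $G$, the Euler characteristic over $\La$ is $1$ and $H_2$ is the
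cyclic module $\La/\La N$. As in \cite{BW05}, a complex of Euler characteristic
$1$ with $H_2\not\cong\La/\La N$ is called \emph{exotic}.

For an $r\times r$ matrix $T$ over $\La$, let $\|T\|$ be the absolute value of the
determinant of the $\Z$--linear map $\xi\mapsto\xi T$ on $\La^r\cong\Z^{28r}$.
Then $\|ST\|=\|S\|\,\|T\|$, and for triangular $T$ we have
$\|T\|=\prod_k\|T_{kk}\|$. Moreover $\|T\|\ne0$ exactly when the submodule
$\La^rT$ spanned by the rows has finite index. In that case the index is $\|T\|$
and the rows are linearly independent over $\La$.

\section{An ideal of index 25 in $\Z Q_{28}$}\label{ideal}

Let $P=\La(-3+4y)+\La(x+1)$. The relations of $G$ allow us to define surjective
ring homomorphisms
\[
 \gamma\colon\La\to\Z[i],\quad x\mapsto-1,\ y\mapsto i;\qquad\qquad
 \chi\colon\La\to\Z/25,\quad x\mapsto-1,\ y\mapsto7 .
\]
Both send $N$ to $0$, since $1+x^7$ is a factor of $N$.

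\begin{prop}\label{index}
We have $\gamma(P)=(-3+4i)\Z[i]$ and $P=\ker\chi$. In particular $P$ has index
$25$ in $\La$.
\end{prop}

\begin{proof}
The first equation is clear. From $\La=R\oplus yR$ we get
$\ker\gamma=\La(x+1)\subseteq P$, so $P$ has index $|{-3}+4i|^2=25$. It is
contained in $\ker\chi$, which has the same index.
\end{proof}

\section{The ideal is stably free and not free}\label{sfnf}

\begin{thm}[Beyl--Waller]\label{main}
The ideal $P$ satisfies $\La\oplus P\cong\La^2$ but is not free, and $P/NP$ is not
isomorphic to $\La/\La N$.
\end{thm}

This follows from the next two theorems. Indeed $P$ has rank $28$ over $\Z$, so if
it were free it would be cyclic, and then so would $P/NP$.

\begin{thm}\label{notfree}
The module $P/NP$ is not cyclic.
\end{thm}

\begin{proof}
Suppose $P=\La g+NP$, where $g=A(x)+B(x)y$ with $A,B\in\Z[t]$. Then
$\gamma(g)=A(-1)+B(-1)i$ generates $\gamma(P)$. It is therefore $-3+4i$ times a
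power of $i$, and
\begin{equation}\label{twelve}
 A(-1)B(-1)=\pm12 .
\end{equation}

Let $\zeta$ be a root of the cyclotomic polynomial
$\psi(t)=1-t+t^2-\dots+t^6$, and let $\rho\colon\La\to M_2(\Z[\zeta])$ be the
representation
\[
 \rho(x)=\begin{bmatrix}\zeta&0\\0&\bar\zeta\end{bmatrix},\qquad
 \rho(y)=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
The element $1+7\psi(x)$ lies in $P$, since $\chi$ sends it to $50=0$, and $\rho$
sends it to the identity. As $\rho(N)=0$, it follows that $\rho(h)\rho(g)=I$ for
some $h\in\La$. So $\det\rho(g)=|A(\zeta)|^2+|B(\zeta)|^2$ is a unit of
$\Z[\zeta]$. Taking its norm, a product over the six roots of $\psi$, gives
\[
 1=\prod_\zeta\bigl(|A(\zeta)|^2+|B(\zeta)|^2\bigr)
  \ \ge\ 2^6\,\Bigl|\prod_\zeta A(\zeta)B(\zeta)\Bigr| .
\]
The last product is a rational integer, so it is $0$. Since $\psi$ is monic and
irreducible, it divides $AB$ in $\Z[t]$. Hence $7=\psi(-1)$ divides $A(-1)B(-1)$,
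contrary to~\eqref{twelve}.
\end{proof}

\begin{thm}\label{basis}
Put
\[
 u=1+2y,\qquad d=2y+x-2x^2+3x^3-4x^4+4x^5-4x^6+4x^7 .
\]
The submodule $\La\oplus P$ of $\La^2$ is free, with basis the rows of
\[
 \Phi=\begin{bmatrix}u&1+x+5u\\ d&u+5d\end{bmatrix}
     =\begin{bmatrix}u&1+x\\ d&u\end{bmatrix}
      \begin{bmatrix}1&5\\0&1\end{bmatrix}.
\]
\end{thm}

\begin{proof}
Since $\chi(u)=15$ and $\chi(d)=-8$, the entries of the second column of $\Phi$
are sent by $\chi$ to $75=0$ and $-25=0$. So the rows of $\Phi$ lie in
$\La\oplus P$. This submodule has index $25$, and it suffices to show that
$\|\Phi\|=25$.

Let $u'=1+2xy$ and $v=1-x+x^2-x^3+x^4$. The relations of $G$ give
\[
 u'(1+x)=(1+x)u,\qquad u'u=1+4x^8+2(1+x)y=v+(1+x)d .
\]
Thus
\begin{equation}\label{row}
 \begin{bmatrix}u'&-(1+x)\\0&1\end{bmatrix}
 \begin{bmatrix}u&1+x\\ d&u\end{bmatrix}
 =\begin{bmatrix}v&0\\ d&u\end{bmatrix},
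\end{equation}
and so $\|u'\|\,\|\Phi\|=\|v\|\,\|u\|$. The automorphism $x\mapsto x$,
$y\mapsto xy$ of $G$ carries $u$ to $u'$, whence $\|u'\|=\|u\|$. This number is
odd, because $u\equiv1\pmod 2$. Cancelling it gives $\|\Phi\|=\|v\|$.

In the ring $R/Rv$ we have $x^5=-1$, so $x=x^{15}=-1$, and the relation $v=0$
becomes $5=0$. Hence $R/Rv\cong\Z/5$. Therefore $\La v=Rv\oplus yRv$ has index
$25$ in $\La$, that is, $\|v\|=25$.
\end{proof}

Here is how the matrix is found. Modulo $x+1$ it is triangular with determinant
$(1+2i)^2=-3+4i$, as $P$ requires. Moving $u$ past $1+x$ turns it into $u'$, and
$\gamma(u')=1-2i$. The elimination in~\eqref{row} therefore produces
$(1-2i)(1+2i)=5$ modulo $x+1$, and $d$ is chosen to lift this $5$ to $v$.

\section{The exotic complex}\label{constr}

Put $s=1+x+\dots+x^6$. The presentation
$\langle x,y\mid x^7y^{-2},\,yxyx^{-6}\rangle$ of $G$ used in \cite{BW05} has
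boundary matrices
\[
 D=\begin{bmatrix}s&-1-y\\ y+x^6-s&1+yx\end{bmatrix},\qquad
 \partial_1=\begin{bmatrix}x-1\\y-1\end{bmatrix}.
\]
Let $\varepsilon\colon\La\to\Z$ be the augmentation.

\begin{lem}\label{standard}
The sequence
$\La^2\xrightarrow{D}\La^2\xrightarrow{\partial_1}\La\xrightarrow{\varepsilon}\Z\to0$
is exact. The kernel of $D$ is generated by $\sigma=(1-y,\,1-yx)$, whose
annihilator is $\La N$.
\end{lem}

\begin{proof}
The periodic resolution of Cartan and Eilenberg \cite[Ch.~XII, \S7]{CE56} begins
with the exact sequence
\[
 \La\xrightarrow{N}\La\xrightarrow{\tau}\La^2\xrightarrow{D_0}\La^2
 \xrightarrow{\partial_1}\La\xrightarrow{\varepsilon}\Z\to0,
\]
where $\tau=(x-1,\,1-xy)$ and
$D_0=\left[\begin{smallmatrix}s&-1-y\\1+xy&x-1\end{smallmatrix}\right]$.
The invertible matrix $E=\left[\begin{smallmatrix}1&0\\1&x\end{smallmatrix}\right]$
satisfies $ED=D_0$ and $\tau E=x\sigma$, and the lemma follows.
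\end{proof}

\begin{prop}\label{restrict}
The restriction of $D$ to $\La\oplus P$ has the same image as $D$, and its kernel
is $P\sigma\cong P/NP$.
\end{prop}

\begin{proof}
The submodule $\La\oplus P$ is the kernel of the map $\La^2\to\Z/25$,
$(p,q)\mapsto\chi(q)$. This map sends $\lambda\sigma$ to $8\chi(\lambda)$, and $8$
is a unit modulo $25$. Hence
\[
 (\La\oplus P)+\La\sigma=\La^2,\qquad (\La\oplus P)\cap\La\sigma=P\sigma,
\]
which identifies the image and the kernel. Finally $\La N\subseteq P$, and
$\La N=NP$ because $\varepsilon(-3+4y)=1$. So $P\sigma\cong P/NP$.
\end{proof}

\begin{thm}\label{exotic}
Let $\Phi$ be the matrix of Theorem~\ref{basis}, or any other $2\times2$ matrix
whose rows form a basis of $\La\oplus P$. Then
\[
 \La^2\xrightarrow{\ \Phi D\ }\La^2\xrightarrow{\ \partial_1\ }\La
 \xrightarrow{\ \varepsilon\ }\Z\to0
\]
is an exotic free algebraic 2--complex, with $H_2\cong P/NP$. It is not chain
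homotopy equivalent to the complex of a spine of a closed 3--manifold, under any
identification of the fundamental group with $G$.
\end{thm}

\begin{proof}
The matrix $\Phi$ maps $\La^2$ isomorphically onto $\La\oplus P$. By
Lemma~\ref{standard} and Proposition~\ref{restrict}, the sequence is exact and
$H_2\cong P/NP$. By Theorem~\ref{notfree} this module is not cyclic, a property
that is unaffected by automorphisms of $G$.
\end{proof}

This completes the proof. The complex is that of \cite[Theorem~4.5]{BW05}, written
in a simpler basis.

\begin{rem}
Nothing above depends on the basis printed in \cite[Theorem~3.3]{BW05}, but the same
index count confirms it, so Theorem~\ref{exotic} also covers the original matrices.
In terms of the central elements $z=x^7$, $c=x^3+x^{-3}$,
$\Sigma=\sum_{k=0}^{13}(-x)^k$ and $e=7-7z-\Sigma$, that basis consists of the rows
of $F_1F_2F_3$, where
\begin{gather*}
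 F_1=\begin{bmatrix}1+(1-z)y&e\\ e&(19-20z)(1-(1-z)y)\end{bmatrix},\\
 F_2=\begin{bmatrix}-z(1+x^{-5})&1-cy\\1+cx^5y&1+x^5\end{bmatrix},\qquad
 F_3=\begin{bmatrix}\frac{14}{195}\Sigma-1&0\\0&1\end{bmatrix}.
\end{gather*}
Since $\gamma(F_1F_2)=\left[\begin{smallmatrix}0&-3+4i\\195&0\end{smallmatrix}\right]$
and $(x+1)\Sigma=0$, these rows lie in $\La\oplus P$. Extend $\|\cdot\|$ to matrices
over $\mathbb QG$. The entries of $F_1$ and $F_3$ commute, and the determinants
$14\Sigma-1$ and $\frac{14}{195}\Sigma-1$ are mutually inverse, as
$\Sigma^2=14\Sigma$. So $\|F_1\|\,\|F_3\|=1$. In place of~\eqref{row} we have
\[
 \begin{bmatrix}1&0\\-(1+x^5)&1-cx^5y\end{bmatrix}F_2
 =\begin{bmatrix}-z(1+x^{-5})&1-cy\\ x^{-2}v&0\end{bmatrix}.
\]
The automorphism $x\mapsto x$, $y\mapsto x^5y$ shows that $\|1-cx^5y\|=\|1-cy\|$.
This is nonzero, because $(1-cy)(1+cy)=1-c^2z$ vanishes at no $14$th root of unity.
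Thus $\|F_1F_2F_3\|=\|F_2\|=\|v\|=25$, as required.
\end{rem}

\end{document}
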